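\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}

\newcommand{\REV}[1]{\overline{#1}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\SA}{\mathsf{SA}}
\newcommand{\ISA}{\mathsf{ISA}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\PLCP}{\mathsf{PLCP}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\LF}{\mathsf{LF}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\SP}[1]{\mathtt{sp}(#1)}
\newcommand{\EP}[1]{\mathtt{ep}(#1)}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\title{Tight bounds for representing the suffix tree\\ with the CDAWG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a string of length $n$ whose compact directed acyclic word graph (CDAWG) has $e_T$ arcs, and let $\REV{T}$ be its reverse. Belazzougui and Cunial represented the suffix tree of $T$ in $O(e_T+e_{\REV{T}})$ words, with operations that take up to $O(\log n)$ time, and asked whether logarithmic time is necessary. In this paper we determine the tradeoff between space and time. For every $\tau\ge2$ we support all their operations, Weiner links included, in $O(\tau e_T)$ words. Leaf selection, lowest common ancestor, and access to the suffix array, to its inverse, to the LCP array and to $T$ take $O(1+\log_\tau(n/e_T))$ time. We prove that this time is optimal in the cell-probe model with $\Theta(\log n)$-bit words, for every $\tau\ge 2$ and every $e_T\ge n^{\epsilon}$. Earlier lower bounds for these queries did not exceed $\Omega(\log n/\log\log n)$. Our proof also shows that random access to a grammar-compressed string takes $\Omega(\log n)$ time in linear space, which settles an open problem.
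\end{abstract}

\section{Introduction}

The number $e_T$ of arcs in the CDAWG of a string $T$ of length $n$ \cite{blumer} is a measure of repetitiveness, and it can be exponentially smaller than $n$. Belazzougui and Cunial \cite{BC17}, extending \cite{composite}, used the CDAWG to obtain the two representations of the suffix tree in Tables \ref{tab:global} and \ref{tab:local}. Their theorem leaves two gaps. The first is in space. The representation that supports every operation takes $O(e_T+e_{\REV{T}})$ words, where the second term pays for implicit Weiner links, and $e_{\REV{T}}/e_T$ can be $\Theta(\sqrt n)$ \cite{IK}. The second is in time. Many operations take $O(\log n)$ time, and \cite{BC17} asks whether this can be lowered in the same space or is forced by a lower bound.

Later work made label extraction faster \cite{label}, and it moved to other measures. With $r\le e_T$ runs in the Burrows-Wheeler transform, there is a suffix tree of $O(r\log(n/r))$ words with most operations in $O(\log(n/r))$ time \cite{GNP}. With substring complexity $\delta$, there is a suffix array of $O(\delta\log n)$ words with $O(\log^{4+\epsilon}n)$ access time \cite{KK23}. Neither space bound is $O(e_T)$ in general. For a string with a grammar of size $g$, the $O(\log n)$ access time of \cite{bille} was improved, using more space, in \cite{BCPT,GJL}, and Duyster and Kociumaka \cite{DK} recently achieved $O(\tau g)$ words and $O(1+\log_\tau(n/g))$ time. The known lower bounds reach $\Omega(\log n/\log\log n)$, for access to $T$ \cite{VY} and to the suffix array, to its inverse and to the LCP array \cite{KK26}. The lower bound of \cite{DK} is tight when $\tau\ge\log^{\epsilon}n$ and the grammar is not very small. None of these bounds is tight for linear space, and \cite{DK} lists $o(\log n)$ time in $O(g)$ words as the most important open problem on random access to grammars.

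In this paper we close both gaps. For an integer $\tau\ge2$, let
\[
t=2+\log_\tau(2n/e_T).
\]
Theorem \ref{thm:upper} gives one representation of $O(\tau e_T)$ words with the bounds in the last rows of Tables \ref{tab:global} and \ref{tab:local}. For $\tau=2$ it removes $e_{\REV{T}}$ from the space and it replaces $\log n$ with $\log(n/e_T)$, up to an additive $\log\log n$ for ancestor queries. Theorem \ref{thm:lower} shows that $\Omega(t)$ time is necessary for each of $\SA[i]$, $\ISA[i]$, $\LCP[i]$ and $T[i]$, for all $\tau\ge 2$ and all $e_T\ge n^\epsilon$, even with $O(\tau(e_T+e_{\REV{T}}))$ words. Thus the optimal time in linear space is $\Theta(1+\log(2n/e_T))$, which answers the question of \cite{BC17}. Corollary \ref{cor:grammar} answers the question of \cite{DK}, even for binary strings, and shows that the data structure of \cite{bille} is optimal for $n^{\epsilon}\le g\le n^{1-\epsilon}$.

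Our upper bound applies contracting grammars \cite{ganardi}, flattened as in \cite{DK}, to differentially encoded arrays \cite{GNF,BC17,GNP}. The bounds for $T[i]$ and $T[i..j]$ are direct applications of \cite{DK}, plain access to the other arrays is close to their prefix sums, and the bound for $\PLCP$ is essentially in \cite{GNP}. What we add is the operations on the tree, and Weiner links in $O(e_T)$ words without loss of speed.

The lower bound is our main technical contribution. It is related to cell sampling \cite{PTW,larsen}. We route many vertex-disjoint queries at once, as P\u{a}tra\c{s}cu does in the butterfly graph \cite{patrascu}, and we select all the cells they read in a single step, as Wang and Yin do \cite{WY}. The bounds in \cite{patrascu,VY,DK} rest on set disjointness, where each element of the input holds at most one bit, and they lose a factor of $\log\log n$ in linear space. We hide the wiring of the graph instead, so that each arc holds $\Theta(\log n)$ bits, and we show that a small set of cells exposes a constant fraction of the arcs. Compositions of random permutations were used for dynamic lower bounds in \cite{PD}.

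\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $\op{selectLeaf}$, $\op{lca}$ & $\SA[i..j]$ & $T[i..j]$ & $\PLCP[i]$ & $\op{depth}$ & $\op{ancestor}$\\
 & $\SA[i]$, $\ISA[i]$ & $\ISA[i..j]$ & & & & $\op{strAncestor}$\\
 & $\LCP[i]$, $T[i]$ & $\LCP[i..j]$ & & & & \\
\hline
\cite{BC17}, 1 & $\log n$ & $\log n+j-i$ & $\log n+\frac{j-i}{\log_\sigma n}$ & $\log n$ & $\log n$ & $\log n$\\
\hline
\cite{BC17}, 2 & $\log n$ & $\log n+j-i$ & $\log n+\frac{j-i}{\log_\sigma n}$ & $\log n$ & & \\
\hline
Theorem \ref{thm:upper} & $t$ & $t+j-i$ & $t+\frac{j-i}{\log_\sigma n}$ & $\log t$ & $t$ & $t'+\log\log n$\\
\hline
\end{tabular}}
\caption{Asymptotic time of global operations. Here $t'$ is the value of $t$ with $\min\{\tau,\log n\}$ in place of $\tau$. The first entry of the last row is optimal by Theorem \ref{thm:lower}.}
\label{tab:global}
\end{table}

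\begin{table}[t]
\centering
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & Words & $\op{stringDepth}$, $\op{nLeaves}$, $\op{height}$ & $\op{isAncestor}$ & $\op{parent}$ & $\op{suffixLink}$ & $\op{weinerLink}$\\
 & & $\op{locateLeaf}$, $\op{firstChild}$, $\op{child}$ & $\op{leafRank}$ & $\op{nextSibling}$ & & \\
 & & $\op{leftmostLeaf}$, $\op{rightmostLeaf}$ & & & & \\
\hline
\cite{BC17}, 1 & $e_T+e_{\REV{T}}$ & $1$ & $1$ & $\log\log n$ & $\log\log n$ & $\log\log n$\\
\hline
\cite{BC17}, 2 & $e_T$ & $1$ & & $\log\log n$ & $1$ & \\
\hline
Theorem \ref{thm:upper} & $\tau e_T$ & $1$ & $1$ & $\log t$ & $\log t$ & $\log\log n$\\
\hline
\end{tabular}}
\caption{Asymptotic space, and time of local operations. With the shorter node identifiers of the second row, our $\op{suffixLink}$ takes constant time as well.}
\label{tab:local}
\end{table}

\section{Preliminaries}

Words have $w=\Theta(\log n)$ bits, logarithms are binary, and $n\ge4$. Our upper bounds hold in the word RAM. Our lower bounds hold in the cell-probe model, where a deterministic query algorithm is charged only for the memory cells it reads.

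\subsection{Grammars}

A \emph{grammar} is an acyclic context-free grammar with one production per variable. Each symbol $X$ generates one string, whose length is $|X|$. The \emph{size} of a grammar is the total length of its right-hand sides. A grammar is \emph{contracting} if $|Y|\le|X|/2$ whenever variable $Y$ occurs in the production of $X$.

\begin{lemma}[{\cite[Theorem 1]{ganardi}}]\label{lem:contracting}
A string with a grammar of size $g$ has a contracting grammar of size $O(g)$ whose right-hand sides have length $O(1)$.
\end{lemma}

\begin{lemma}[\cite{DK}]\label{lem:extract}
Let a string in $[0..\sigma)^n$ have a grammar of size $g$, and let $S\ge g$ satisfy $g\log n<Sw<n\log\sigma$. There is a data structure of $O(S)$ words that extracts any substring of length $k$ in time
\[
O\Big(1+\log\frac{n\log\sigma}{Sw}\Big/\log\frac{Sw}{g\log n}+\frac{k\log\sigma}{w}\Big).
\]
\end{lemma}

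\subsection{Strings}

Let $T\in[1..\sigma]^{n-1}\#$, where $\#=0$ and $2\le\sigma\le n^{O(1)}$, and let $\REV{T}$ be the reverse of $T[1..n-1]$ followed by $\#$. We write $\SA$, $\ISA$, $\LCP$ and $\BWT$ for the suffix array, its inverse, the LCP array and the Burrows-Wheeler transform of $T$, and we set $\PLCP[i]=\LCP[\ISA[i]]$. A \emph{row} is a position of $\SA$. The permutation $\LF$ maps the row of each suffix $T[i..n]$ to the row of $T[i-1..n]$, cyclically. It preserves the order of rows with the same $\BWT$ character, and it maps adjacent such rows to adjacent rows.

A node $v$ of the suffix tree $\ST$ has a label $\ell(v)$, a \emph{string depth} $|\ell(v)|$, a \emph{depth} counted in edges, and an interval of rows $[\SP{v}..\EP{v}]$. We call $v$ \emph{maximal} if its interval of $\BWT$ contains two distinct characters. The labels of maximal nodes are the \emph{maximal repeats} of $T$, that is, the strings that are preceded by two distinct characters and followed by two distinct characters in the circular version of $T$. The root is maximal, and so is the parent of a maximal node.

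The operations in the tables are those of \cite{BC17}. In particular, $\op{selectLeaf}(i)$ returns the $i$-th leaf, and $\op{lca}(i,j)$ returns the lowest common ancestor of the $i$-th and $j$-th leaves. Operations $\op{ancestor}(v,d)$ and $\op{strAncestor}(v,d)$ return the highest ancestor of $v$ whose depth, respectively string depth, is at least $d$. For $c\in[1..\sigma]$, $\op{weinerLink}(v,c)$ returns the highest node whose label starts with $c\,\ell(v)$, if there is one.

\subsection{CDAWG}

If $v$ is not maximal and $\ell(v)\ne T$, then all occurrences of $\ell(v)$ are preceded by the same character $c$, and $c\,\ell(v)$ labels another node. This relation splits the nodes of $\ST$ into chains, which we call \emph{classes}. The classes are the nodes of the CDAWG. The root forms a class by itself (the source), and the leaves form one class (the sink). Every class except the sink contains exactly one maximal node, which is its longest member. The arcs that leave a class correspond to the children of that member. So $e=e_T$ is the number of children of maximal nodes, and $2\le e<2n$. We use the following known facts.

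\begin{property}[\cite{composite,BC17}]\label{prop:iso}
The members of a class have consecutive string depths. Their subtrees are isomorphic as ordered trees with labelled edges, and the isomorphisms preserve classes. Hence an arc $\gamma=(u,u')$ selects, for every member $v$ of $u$, a child $v'$ in $u'$, and the numbers $\op{len}(\gamma)=|\ell(v')|-|\ell(v)|$ and $\op{off}(\gamma)=\SP{v'}-\SP{v}$ do not depend on $v$.
\end{property}

\begin{property}[\cite{composite,BC17}]\label{prop:in}
The members of a class $u'$ other than the source are partitioned among the arcs that enter $u'$. The part of arc $(u,u')$ contains one child of each member of $u$, so its string depths form an interval.
\end{property}

Property \ref{prop:in} yields a grammar of size $O(e)$ for $T$ \cite[Section 2.3]{BC17}. As in \cite{BC17}, the identifier of a node $v$ in class $u$ is the tuple $(u,|\ell(v)|,\SP{v},\EP{v})$.

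\subsection{Search data structures}

Static dictionaries \cite{FKS}, range minima and lowest common ancestors \cite{BF} take linear space and constant time. The same holds for predecessor search among $O(\log n)$ keys, using a fusion tree \cite{FW}. Predecessor search in a universe of size $n^{O(1)}$ takes linear space and $O(\log\log n)$ time \cite{willard}. So does finding the lowest ancestor of weight less than a given value, in a tree whose integer weights are $O(n)$ in absolute value and increase away from the root \cite{FM,ALLS}. Finally, predecessor search among $k$ keys of $b\le w$ bits, in $O(\tau k)$ words, takes $O(\log(2+(b-\log k)/\log\tau))$ time \cite{PT}. Thus we can search among at most $e$ keys from a universe of size $O(n)$ in $O(\tau e)$ words and $O(\log t)$ time.

\section{Faster suffix tree operations}

We reduce the operations of Table \ref{tab:global} to queries on arrays of the following kind.

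\begin{definition}[Compressible array]
Let $A[1..L]$, with $2\le L\le 2n$, be an array of vectors of $O(1)$ integers of absolute value $O(n)$. We say that $A$ is \emph{compressible} if the string $A[1],\,A[2]-A[1],\dots,A[L]-A[L-1]$ has a grammar of size $O(e)$.
\end{definition}

The next lemma is due to \cite{DK}. We include its short proof.

\begin{lemma}[\cite{DK}]\label{lem:flat}
Let $X$ be a variable of length $O(n)$ in a grammar given by Lemma \ref{lem:contracting}, let $\kappa\ge2$ be an integer, and let $\theta=|X|/\kappa$. Starting from $X$, replace variables longer than $\theta$ by their right-hand sides for as long as possible. The result has $O(\kappa)$ symbols, and with $O(\kappa)$ words we can find in constant time the symbol that covers a given position.
\end{lemma}
\begin{proof}
For $i\ge0$, consider the replaced nodes of the parse tree whose length is in $(2^i\theta,2^{i+1}\theta]$. By contraction none of them is an ancestor of another, so they cover disjoint intervals and there are at most $\kappa/2^i$ of them. In total at most $2\kappa$ nodes are replaced, and each has $O(1)$ children.

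Cut the positions into at most $\kappa$ buckets of width $\lceil\theta\rceil$. A bucket meets at most two replaced nodes for each $i$, and only $O(\log n)$ values of $i$ occur. A symbol of the result that starts in the bucket is a child of one of these nodes, so there are $O(\log n)$ such symbols. For each bucket we store the symbol that covers its first position, and a fusion tree on the starting positions that it contains.
\end{proof}

\begin{lemma}\label{lem:array}
A compressible array $A$ can be stored in $O(\tau e)$ words so that, for any fixed coordinate, we can:
\begin{enumerate}
\item return $A[i..j]$ in $O(t+j-i)$ time;
\item find a position of $[i..j]$ that minimizes the coordinate, in $O(t)$ time;
\item if $\tau\le\log n$, find the closest position to the left, or to the right, of a position $j$ at which the coordinate is less than a given $d$, in $O(t+\log\log n)$ time.
\end{enumerate}
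\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:contracting} to the grammar of the differences, and eliminate variables that are unreachable or have length at most one. Replace each production with the result of Lemma \ref{lem:flat}, using $\kappa=e$ for the start variable and $\kappa=\lceil\sqrt\tau\,\rceil$ for the others. The new grammar has size $O(e\sqrt\tau)$. Variables that are children of the root have length at most $2n/e$, and each further level divides lengths by at least $\sqrt\tau$. So the parse tree has height $O(t)$, and all its internal nodes have at least two children.

Consider a production $X\to Y_1\cdots Y_k$. For each index $a$ we store the number and the sum of the terminals generated by $Y_1\cdots Y_{a-1}$. We also store the minimum $\mu_a$ of the chosen coordinate over the prefix sums of $X$ that end inside $Y_a$, with a position that attains it. We build a range minimum data structure on $\mu_1,\dots,\mu_k$.

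We reach any leaf in $O(t)$ time. By adding up the stored values on the way, we know for each node of the path the position and the value of $A$ just before that node. This gives $A[i]$. The paths to leaves $i$ and $j$ split $[i..j]$ into $O(t)$ runs of consecutive siblings. Traversing their subtrees takes $O(t+j-i)$ time, which proves (1). One range minimum query per run proves (2).

For (3) we describe the search to the left. We need the following step: given a production, an index $a$ and a value $d'$, find the largest $a'\le a$ with $\mu_{a'}<d'$. If the production is not that of the start variable, then $k=O(\sqrt\tau)$. A fusion tree gives the rank of $d'$ among the $\mu$ values, and a table of $O(k^2)=O(\tau)$ entries gives $a'$ in constant time. For the start variable, let the parent of each index be the closest index to its left with smaller $\mu$, or a dummy root if there is none. Then $a'$ is the lowest ancestor of $a$, possibly $a$ itself, with weight less than $d'$, and we find it in $O(\log\log n)$ time.

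We climb from leaf $j$, applying the step to the left siblings of the current node until it succeeds. We then descend from the sibling it returns, applying the step to whole productions. Each time, $d'$ is $d$ minus the coordinate of $A$ just before the node whose production we search. There are $O(t)$ steps, and at most one involves the start variable.
\end{proof}

\begin{definition}[Tour]
The \emph{tour} of a leaf of $\ST$ is the leaf itself. The tour of an internal node $v$ is the concatenation of the tours of its children, with one copy of $v$ between every two consecutive tours.
\end{definition}

Let $z_1,\dots,z_{2n-1}$ be the tour of the root. Then $z_{2i-1}$ is the $i$-th leaf, $z_{2i}=\op{lca}(i,i+1)$, and the tour of $v$ occupies positions $[2\SP{v}-1..2\EP{v}-1]$. We number the classes, and we let $Z[j]$ be the vector that contains the class, the string depth, the first row and the depth of $z_j$.

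\begin{lemma}\label{lem:tour}
Arrays $Z$ and $\ISA$ are compressible.
\end{lemma}
\begin{proof}
The isomorphism between the subtrees of two members of a class $u$ preserves the first coordinate of the vectors, and it adds a constant to each of the other three. So the string $D_u$ of differences between consecutive vectors in the tour of a member of $u$ does not depend on the member. It is empty for the sink. If the arcs that leave $u$ end at $u_1,\dots,u_k$, then
\[
D_u=D_{u_1}\,\alpha_1\beta_1\,D_{u_2}\cdots\alpha_{k-1}\beta_{k-1}\,D_{u_k},
\]
where the terminals $\alpha_a$ and $\beta_a$ are the differences that enter and leave the $a$-th copy of the member. These productions have total size at most $3e$. The differences of $Z$ are $Z[1]$ followed by the string of the source.

Now let $I_u$ list the first rows of the members of $u$, from the longest member to the shortest. The list of the source has one element, and the list of the sink is $\ISA$. By Properties \ref{prop:iso} and \ref{prop:in}, $I_{u'}$ is a concatenation with one factor per arc $\gamma=(u,u')$, and that factor is $I_u$ with $\op{off}(\gamma)$ added to every element. So the differences of $I_{u'}$ are those of the lists $I_u$, with one terminal between consecutive factors. These productions have total size at most $2e$.
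\end{proof}

To follow links we store explicitly the tree $\mathcal K$ formed by the maximal nodes and their children. It has $e$ edges. Subtrees of maximal repeats were used for other purposes in \cite{bidirectional}.

\begin{lemma}\label{lem:links}
With $O(\tau e)$ words we can support $\op{suffixLink}$ and $\PLCP[i]$ in $O(\log t)$ time, and $\op{weinerLink}$ in $O(\log\log n)$ time.
\end{lemma}
\begin{proof}
We call \emph{blocks} the leaves of $\mathcal K$. There are at most $e$ blocks, their intervals partition the rows, and each interval has a single $\BWT$ character. So $\LF$ is a translation on each block, and one predecessor search evaluates $\LF$ or $\LF^{-1}$ in $O(\log t)$ time. We store the identifier of every node of $\mathcal K$, and the range of string depths of every class.

Let $v$ have identifier $(u,d,i,j)$. If $v$ is the shortest member of $u$, we store the target of its suffix link at $u$. Otherwise the target is $(u,d-1,i',i'+j-i)$, where $i'=\LF^{-1}(i)$.

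If row $\ISA[i]$ is not the first of its block, then it has the same $\BWT$ character as the previous row, so $\PLCP[i]=\PLCP[i-1]-1$. Row $\ISA[1]$ is a block by itself. Hence it suffices to store $\PLCP$ at the text positions of the first rows of blocks, and to search for the predecessor of $i$ among them.

Consider $\op{weinerLink}(v,c)$. If $v$ is not maximal, its interval lies in one block. The answer is $(u,d+1,\LF(i),\LF(i)+j-i)$ if the character of this block is $c$, and it does not exist otherwise.

If $v$ is maximal, its interval is a union of blocks. We keep a predecessor data structure on the pairs (character, first row) of all blocks. In $O(\log\log n)$ time it gives the first block $x$ and the last block $y$ with character $c$ inside $[i..j]$. If there is none, the answer does not exist. Otherwise the suffixes that start with $c\,\ell(v)$ occupy rows $[\LF(\SP{x})..\LF(\EP{y})]$, and this is the interval of the answer. Its label is the longest common prefix of the first and last of these suffixes, which is $c\,\ell(z)$, where $z$ is the lowest common ancestor of $x$ and $y$. We find $z$ in $\mathcal K$ in constant time, and this gives the string depth.

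It remains to find the class. If $x=y$, then $z$ is not maximal and the answer is in the class of $z$. Otherwise $z$ is maximal. The answer has a suffix link to $z$, so it is the shortest member of its own class. We use a dictionary with one entry for each class other than the source, whose key is the first character of the shortest member together with the target of its suffix link, and we look up $(c,z)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every string $T\in[1..\sigma]^{n-1}\#$ and every integer $\tau\ge2$, there is a representation of the suffix tree of $T$ that takes $O(\tau e_T)$ words, and that supports all operations in Tables \ref{tab:global} and \ref{tab:local} within the worst-case times of their last rows.
\end{theorem}
\begin{proof}
We store the CDAWG, with $\op{len}$ and $\op{off}$ on its arcs, and a dictionary that maps a class and a character to an outgoing arc. For each class we store the number of leaves and the height of the subtree of a member, and the string distances from a member to its leftmost and rightmost leaves. These do not depend on the member, by Property \ref{prop:iso}. As in \cite{BC17}, they give all constant-time operations of Table \ref{tab:local}.

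Number the nodes of $\ST$ class by class, and by string depth inside a class. The number of a node is at most $2n$, and it can be computed from its identifier in constant time. By Property \ref{prop:in}, the $e$ arcs partition the numbers of the non-root nodes into intervals. So in $O(\log t)$ time we find the arc $\gamma=(u',u)$ that leads to node $(u,d,i,j)$. The parent has class $u'$, string depth $d-\op{len}(\gamma)$ and first row $i-\op{off}(\gamma)$, and the arc of $u'$ that follows $\gamma$ leads to the next sibling. Lemma \ref{lem:links} gives links and $\PLCP$.

We build the data structure of Lemma \ref{lem:array} on $Z$ and on $\ISA$. Vector $Z[j]$ gives the identifier and the depth of $z_j$, so $\op{selectLeaf}(i)$ reads $Z[2i-1]$. Since $\SA[i]=n+1-|\ell(z_{2i-1})|$, and $\LCP[i]=|\ell(z_{2i-2})|$ for $i>1$, Lemma \ref{lem:array}.1 gives entries and ranges of $\SA$, $\LCP$ and $\ISA$. Node $\op{lca}(i,j)$ occurs in $z_{2i-1},\dots,z_{2j-1}$, and all other nodes in this range are its descendants. So we find it, with its depth, by applying Lemma \ref{lem:array}.2 to the depth coordinate. Since $v=\op{lca}(\SP{v},\EP{v})$, this also gives $\op{depth}(v)$.

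Let $x=\op{strAncestor}(v,d)$. All nodes in the tour of $x$ have string depth at least $d$. The entries just before and just after this tour, if they exist, are proper ancestors of $x$, so their string depth is less than $d$. Thus two applications of Lemma \ref{lem:array}.3 from position $2\SP{v}-1$ find the interval of $x$, and one $\op{lca}$ query returns $x$. Operation $\op{ancestor}$ does the same on the depth coordinate. If $\tau>\log n$, these two operations use a second copy of the data structure, built with parameter $\lfloor\log n\rfloor$.

Finally, let $g=O(e)$ be the size of the grammar of $T$. Choose $S=\Theta(\tau e)$ with $S\ge g$ and $Sw\ge\tau g\log n$. If $Sw\ge n\log(\sigma+1)$ we store $T$ in packed form. Otherwise Lemma \ref{lem:extract} extracts $T[i..j]$ in $O(t+(j-i)/\log_\sigma n)$ time.
\end{proof}

The second representation of \cite{BC17} omits the interval from identifiers, and we can do the same. Then $\op{suffixLink}$ takes constant time, since the predecessor search in Lemma \ref{lem:links} serves only to update the interval, and the other operations of that representation keep the bounds of Theorem \ref{thm:upper}. When an interval is needed, we recover it in $O(t)$ time by evaluating $\ISA$ at the text position of the leftmost leaf.

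\section{A matching lower bound}

We first prove a lower bound for following a path through a sequence of matchings. We then embed this problem in a string with a small CDAWG.

\begin{definition}[Network]
Let $h\ge1$, let $W\ge12$ be even, and let $N$ be a multiple of $W$. We call \emph{wires} the integers in $[1..N]$, and we split them into \emph{groups} of $W$ consecutive wires. A \emph{network} is a sequence $M=(M_1,\dots,M_h)$ of perfect matchings of the wires, in which matched wires belong to the same group. We write $M_k(x)$ for the partner of $x$ in $M_k$. A \emph{query} is a pair $(x,b)\in[1..N]\times\{0,1\}^h$. It defines wires $x_0=x$ and
\[
x_k=\begin{cases}x_{k-1}&\text{if } b_k=0,\\ M_k(x_{k-1})&\text{if } b_k=1,\end{cases}
\]
and its answer is $f_M(x,b)=x_h$.
\end{definition}

Note that, once $b_{k+1},\dots,b_h$ are fixed, the map from $x_k$ to $x_h$ is a bijection. We measure the cost of a query by the number of cells that prove its answer, as in \cite{WY}.

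\begin{definition}[Scheme]
Fix $h$, $W$ and $N$. A \emph{scheme} assigns to every network a table of $S$ cells of $w$ bits. A \emph{sample} is a set of addresses, each with a content. It is \emph{consistent} with $M$ if it agrees with the table of $M$. It \emph{certifies} a triple $(x,b,y)$ if $f_M(x,b)=y$ for all networks $M$ consistent with it. The scheme has \emph{cost} $q$ if, for every $M$ and every query $(x,b)$, some sample of at most $q$ cells is consistent with $M$ and certifies $(x,b,f_M(x,b))$.
\end{definition}

The set of triples that a sample certifies depends only on the sample and on the scheme, and it can only grow when cells are added to the sample.

\begin{lemma}\label{lem:network}
Let $\tau\ge2$ be an integer. A scheme with at most $\tau hN$ cells has cost
\[
q=\Omega\Big(\frac{h}{\log\tau+w/\log W}\Big).
\]
\end{lemma}
\begin{proof}
We have $q\ge1$, because answers depend on the network. We can assume that $q\le h$ and that $S=\tau hN$. Let $K=qN$, $B=\binom SK$ and $R=hN/2-\log B$. We show that every network has a sample of $K$ cells that exposes at least $R$ of its $hN/2$ matched pairs, and we then bound the information that such a sample can hold.

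\emph{Exposed pairs.} Let $C$ be a sample, let $M$ be any network, and let $k\in[1..h]$. Suppose that $C$ certifies two triples $(x,b,y)$ and $(x',b',y)$ such that
\[
b_k=0,\qquad b'_k=1,\qquad b_l=b'_l\ \text{ for all } l>k.
\]
Then we say that the pair $\{x_{k-1},x'_{k-1}\}$ is \emph{exposed} at level $k$, where the two wires are computed in $M$. Let $E_k$ be the set of such pairs. It depends only on $C$ and on $M_1,\dots,M_{k-1}$.

If $C$ is consistent with $M$, then $E_k\subseteq M_k$. Indeed, the two queries have the same answer and the same bits after level $k$, so $x_k=x'_k$. This means that $x_{k-1}=M_k(x'_{k-1})$.

\emph{Some sample exposes many pairs.} Fix $M$. A \emph{setting} marks each pair of each $M_k$ as straight or crossed, so there are $2^{hN/2}$ settings. A setting defines one \emph{route} from every wire $x$: at level $k$ the route moves to the partner of its current wire if their pair is crossed, and it stays on its wire otherwise. A route is a query $(x,b)$, where $b$ records the moves. Each level permutes the wires, so after each level every wire carries exactly one route.

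A sample \emph{covers} a setting if it certifies the answers in $M$ of all $N$ routes. Every setting is covered by a sample of exactly $K$ cells that is consistent with $M$. There are $B$ such samples, so one of them, say $C$, covers at least $2^R$ settings.

Take two distinct settings covered by $C$. Let $k$ be the last level at which they differ, and let $\{a,a'\}\in M_k$ be straight in the first and crossed in the second. Let $(x,b)$ be the route of the first setting with $x_k=a$, and let $(x',b')$ be the route of the second setting with $x'_k=a$. Then $b_k=0$ and $x_{k-1}=a$, while $b'_k=1$ and $x'_{k-1}=a'$. The settings agree after level $k$, so from there on the two routes make the same moves and reach the same answer. Hence $\{a,a'\}\in E_k$.

It follows that a setting covered by $C$ is determined by its marks on exposed pairs. Therefore $\sum_k|E_k|\ge R$.

\emph{No sample exposes many pairs for many networks.} Let $\beta=W/6\ge2$, and choose $M$ uniformly at random. The matchings of distinct levels and of distinct groups are independent. A random perfect matching of one group contains $p$ given disjoint pairs with probability
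\[
\frac1{(W-1)(W-3)\cdots(W-2p+1)}\le\beta^{-p}.
\]
The inequality holds because the factors are the $p$ largest of the $W/2$ odd numbers below $W$, and the geometric mean of all those numbers is at least $((W/2)!)^{2/W}\ge W/6$. Thus any fixed set $E$ of pairs is contained in $M_k$ with probability at most $\beta^{-|E|}$.

Fix a sample $C$. Let $\phi_k=\beta^{|E_k|}$ if $E_k\subseteq M_k$, let $\phi_k=0$ otherwise, and let $\Phi_C(M)=\phi_1\cdots\phi_h$. Once $M_1,\dots,M_{k-1}$ are given, both $E_k$ and $\phi_1,\dots,\phi_{k-1}$ are fixed, and the conditional expectation of $\phi_k$ is at most one. Taking expectations from level $h$ down to level $1$, we get $\mathbb E[\Phi_C(M)]\le1$.

We showed that every network $M$ has a consistent sample $C$ of $K$ cells with $\sum_k|E_k|\ge R$, and for this sample $\Phi_C(M)\ge\beta^R$. There are $B\,2^{Kw}$ samples of $K$ cells. Summing over all of them,
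\[
\beta^R\le\mathbb E\Big[\sum_C\Phi_C(M)\Big]\le B\,2^{Kw}.
\]

\emph{Conclusion.} Since $\log\beta\ge1$, taking logarithms gives $hN/2\le2\log B+Kw/\log\beta$. Let $\rho=h/q$. Then $\log B\le K\log(3S/K)=qN\log(3\tau\rho)$, so
\[
\rho\le4\log(3\tau\rho)+2w/\log\beta.
\]
As $4\log\rho\le\rho/2+O(1)$, we obtain $\rho=O(\log\tau+w/\log W)$.
\end{proof}

We now write a network as a grammar, and we put unique separators in the productions to control the maximal repeats. Separators play a similar role for grammar compressors in \cite{DeKempa}.

\begin{lemma}\label{lem:string}
Let $W=N$. Every network $M$ can be mapped to a string $T_M$, whose length depends only on $h$ and $N$ and lies in $[4N2^h..8N2^h]$, such that:
\begin{enumerate}
\item the CDAWGs of $T_M$ and of its reverse have between $3hN$ and $9hN$ arcs each;
\item a data structure for the strings $T_M$ that supports any one of $T[i]$, $\ISA[i]$, $\SA[i]$ and $\LCP[i]$ with $q$ probes is a scheme of cost $q$.
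\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=T_M$ be generated by the following productions, where $x\in[1..N]$ and $k\in[1..h]$:
\begin{align*}
X_{h,x}&\to x, & X_{k-1,x}&\to s^0_{k,x}\,X_{k,x}\,s^1_{k,x}\,X_{k,M_k(x)}\,s^2_{k,x},\\
T&\to\$_0\,Y\,\$_1\,Y\,\#, & Y&\to s_0\,X_{0,1}\,s_1\,X_{0,2}\cdots X_{0,N}\,s_N.
\end{align*}
The separators written with $s$ and $\$$ are distinct characters greater than $N$. We have $|X_{k,x}|=4\cdot2^{h-k}-3$, so $|T|=8N2^h-4N+5$. The grammar has size $5hN+3N+6\le9hN$. Every character occurs exactly once in the grammar, and every variable in a right-hand side lies between two characters.

(1) Let $V$ be a nonempty maximal repeat. Take one of its occurrences, and let $X$ be the lowest variable in the parse tree that spans it. The occurrence contains a character of the production of $X$. This character appears in $T$ only inside copies of $X$, and always at the same offset. So all occurrences of $V$ lie inside copies of $X$ at the same offset. By maximality $V$ is the whole string of $X$, and its occurrences are exactly the copies of $X$. The number of distinct characters that follow $V$ is then at most the number of occurrences of $X$ in right-hand sides. The empty string is followed by every character of $T$. So $e_T$ is at most the size of the grammar, and at least the number of distinct characters, which exceeds $3hN$. Counting the characters that precede maximal repeats gives the same bounds for $e_{\REV{T}}$.

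(2) Lengths do not depend on $M$. So for each query $(x,b)$ there is a position $p(x,b)$, independent of $M$, with $Y[p(x,b)]=f_M(x,b)$, and these are all the positions of $Y$ that hold a wire. Since $f_M(\cdot,b)$ is a bijection, each wire $y$ occurs $2^{h+1}$ times in $T$. Hence the suffixes that start with $y$ occupy the rows
\[
J_y=[\,2+(y-1)2^{h+1}\,..\,1+y\,2^{h+1}\,]
\]
for every network.

Fix $M$ and $(x,b)$, and let $y=f_M(x,b)$, $i=p(x,b)+1$ and $j=\ISA[i]\in J_y$. The cells read by a query on $T_M$ force the same execution, and the same output, for every network that is consistent with them. Each of the statements
\[
T[i]=y,\qquad \ISA[i]=j,\qquad \SA[j]=i
\]
is true for $M$, and for any network it implies that the answer to $(x,b)$ is $y$. So the cells read by the corresponding query certify $(x,b,y)$.

For $\LCP$, consider any network and any position $p$ of $Y$. The string $Y[p..|Y|]$ ends with $s_N$, so it occurs exactly twice in $T$, followed once by $\#$ and once by $\$_1$. The two suffixes that start with it are adjacent in $\SA$, the one from the first copy of $Y$ comes second, and its $\LCP$ value is $|Y|-p+1$. Each $J_y$ starts at an even row and is partitioned into such pairs. So for every odd row $j'\in J_y$ we have $Y[\,|Y|+1-\LCP[j']\,]=y$. Our row $j$ is odd, and in $T_M$ we have $\LCP[j]=|Y|-p(x,b)+1$. For any network, this equality implies $Y[p(x,b)]=y$. Hence the cells read by query $\LCP[j]$ certify $(x,b,y)$.
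\end{proof}

\begin{theorem}\label{thm:lower}
Let $\epsilon>0$ be a constant, let $n$ be large enough, let $n^\epsilon\le m\le n/2$, and let $\tau\ge2$. Suppose that a data structure takes at most $\tau m$ words of $\Theta(\log n)$ bits, and that it supports one of $T[i]$, $\SA[i]$, $\ISA[i]$ and $\LCP[i]$ with $q$ probes, for every string $T$ of length at most $n$ over $[0..m]$ with $e_T+e_{\REV{T}}\le m$. Then
\[
q=\Omega\big(1+\log_\tau(n/m)\big).
\]
This holds already for strings of length $\Theta(n)$ with $e_T=\Theta(m)$.
\end{theorem}
\begin{proof}
Let $h$ be the largest integer with $2^h/h\le n/m$. Then $h\ge\max\{2,\log(n/m)-1\}$, $h=O(\log n)$, and $2^h/h>n/(2m)$. Let $W=N$ be the largest power of two with $18hN\le m$. Then $m<36hN$ and $\log N=\Omega(\log n)$.

The strings of Lemma \ref{lem:string} have length at most $8N2^h\le n$, and at least $4N2^h\ge n/18$. They use at most $m$ characters, and they satisfy $e_T+e_{\REV{T}}\le m$ and $e_T=\Theta(m)$. So the data structure is a scheme of cost $q$ with at most $36\tau hN$ cells. Since $w/\log W=O(1)$, Lemma \ref{lem:network} gives $q=\Omega(h/\log\tau)$, and $q\ge1$.
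\end{proof}

The same bound holds for $\op{selectLeaf}$ and for $\op{lca}$, since the string depths in their outputs give $\SA[i]$ and $\LCP[i]$. When $e_T=\Omega(n)$ we have $t=O(1)$. So the first entry in the last row of Table \ref{tab:global} is optimal for all $\tau\ge2$ and all $e_T\ge n^\epsilon$.

\begin{corollary}\label{cor:grammar}
Let $\epsilon>0$ be a constant, let $n$ be large enough, let $n^\epsilon\le g\le n/2$, and let $\tau\ge2$. Random access to strings of length at most $n$ that have a grammar of size at most $g$ requires $\Omega(1+\log_\tau(n/g))$ probes with $\tau g$ words of $\Theta(\log n)$ bits. If $g\le n^{1-\epsilon}$, this holds even for binary strings. In both cases we can assume that all right-hand sides have length two, and that all lengths are powers of two.
\end{corollary}
\begin{proof}
Choose $h$ and $W=N$ as in Theorem \ref{thm:lower}, with $m=g$. Let $X_{h,x}$ be the terminal $x$, use productions $X_{k-1,x}\to X_{k,x}X_{k,M_k(x)}$, and join $X_{0,1},\dots,X_{0,N}$ with a complete binary tree. The grammar has size at most $4hN\le g$, and the string has length $N2^h\le n$. Each answer $f_M(x,b)$ appears at a position that does not depend on $M$, so Lemma \ref{lem:network} applies.

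For binary strings, let $h=\lfloor(\epsilon/2)\log n\rfloor$, let $W$ be the largest power of two not exceeding $n^{\epsilon/2}$, and let $N$ be the largest power of two with $18hN\le g$. For large $n$, $W$ divides $N$. Use the same productions, but replace terminal $y$ with the binary string of length $W$ that has a single one, at the position of $y$ in its group. Splitting these $W$ strings recursively in halves gives productions of total size at most $6W$. So the grammar has size at most $4hN+6W\le g$, and the string has length $N2^hW\le n$. The answer $y$ to a query $(x,b)$ is in the group of $x$. Hence the cells read while accessing the single one in the factor of $(x,b)$ certify $(x,b,y)$. Since $w/\log W=O(1)$, Lemma \ref{lem:network} gives $\Omega(\log n/\log\tau)$ probes.
\end{proof}

Corollary \ref{cor:grammar} matches the upper bound of \cite{DK}. Its last sentence also settles the structured variant of the problem that is singled out there.

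\section{Extensions and conclusion}

Two $\ISA$ queries and one $\op{lca}$ query give the length of the longest common prefix of two suffixes in $O(t)$ time, and this is optimal too. Indeed, $f_M(y,0^h)=y$, so a positive answer for positions $p(x,b)+1$ and $p(y,0^h)+1$ of $T_M$ certifies $(x,b,y)$. The number of BWT runs is at most $e_T$, and the size of the LZ77 parse is at most that of any grammar. So Theorem \ref{thm:lower} and Corollary \ref{cor:grammar}, respectively, also apply to data structures whose space is bounded in terms of these two measures.

Some questions remain. We have not shown that the bounds for $\op{depth}$, $\op{ancestor}$, $\op{strAncestor}$ and the local operations are optimal. Theorem \ref{thm:lower} uses a large alphabet, and we do not know whether it holds for the CDAWG of binary strings. Our lower bounds do not cover query algorithms that may err, and they are not known to be tight when $e_T=n^{o(1)}$ or when words are much longer than $\log n$ bits. Finally, we have not considered construction time.

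\end{document}
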